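\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{A three-space problem for the approximation property of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, $p\ne2$. We construct a subspace $Y$ of $\ell_p$ such that $Y$ and $\ell_p/Y$ have Schauder bases, while the identity of $\ell_p$ cannot be approximated, uniformly on compact sets, by compact operators which leave $Y$ invariant. Thus the bounded approximation property of $X$, $Y$ and $X/Y$ does not imply the approximation property of the pair $(X,Y)$. With finite dimensional decompositions in place of bases, the same holds in every space which has such a decomposition and contains uniformly complemented copies of $\ell_p^n$.
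\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

In 2011 T.~Figiel, W.~B.~Johnson and A.~Pe\l czy\'nski \cite{FJP} introduced an approximation property for a Banach space $X$ together with a closed subspace $Y$. The pair $(X,Y)$ has the \emph{bounded approximation property} (BAP) if there is a $\lambda<\infty$ such that every finite dimensional subspace of $X$ is fixed pointwise by a finite rank operator $S$ on $X$ with $\|S\|\le\lambda$ and $S(Y)\subseteq Y$. They showed that $(X,Y)$ has the BAP if $X$ is a $\cL_\infty$ space and $Y$ has the BAP, and also if $X$ is a $\cL_1$ space and $X/Y$ has the BAP.

There are two weaker notions. The pair has the \emph{approximation property} (AP) if the identity of $X$ is a limit, uniformly on compact sets, of finite rank operators leaving $Y$ invariant. If compact operators are allowed, we speak of the \emph{compact approximation property} (CAP). Figiel and Johnson \cite{FJ1,FJ2} related the AP of pairs to traces of nuclear operators and to the Lidskii trace formula.

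If $(X,Y)$ has the BAP, then so do $X$, $Y$ and $X/Y$. The converse was left open by this work and, as far as we know, has remained so:
\begin{quote}
\emph{If $X$, $Y$ and $X/Y$ have the BAP, must $(X,Y)$ have the BAP?}
\end{quote}
It is known that no two of the three hypotheses suffice. By Johnson and H.~Rosenthal \cite{JR}, every separable $X$, even one failing the AP, has a subspace $Y$ such that $Y$ and $X/Y$ have finite dimensional decompositions (FDDs). The results closest to ours are due to A.~Szankowski \cite{S2}. For $1<p<2$ he found a subspace $Y$ of $\ell_p$, isomorphic to $\ell_p$, such that $\ell_p/Y$ fails the AP. For $2<p<\infty$ he found a subspace $Y$ failing the AP such that $\ell_p/Y$ is isomorphic to $\ell_p$. In all these examples the pair fails the AP because one of the three spaces does.

We answer the question in the negative.

\begin{thmA}
Let $1<p<\infty$, $p\neq2$, and let $X$ be a Banach space with an FDD which contains uniformly complemented copies of $\ell_p^n$, $n\in\N$. Then $X$ has a subspace $Y$ with the following properties.
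\begin{enumerate}
\item[a)] $Y$ and $X/Y$ have FDDs.
\item[b)] There is a nuclear operator $T$ on $X$ with $T(X)\subseteq Y\subseteq\ker T$ and $\tr T=1$.
\item[c)] The pair $(X,Y)$ fails the CAP, and hence the AP and the BAP.
\end{enumerate}
\end{thmA}

This applies, for instance, to $\ell_p$, $L_p[0,1]$ and the Schatten class $S_p$. In the first case we can say more.

\begin{thmB}
Let $1<p<\infty$, $p\ne2$. For $X=\ell_p$, the subspace $Y$ in Theorem~A can be chosen so that $Y$ and $\ell_p/Y$ have Schauder bases.
\end{thmB}

Examples also occur inside every space which is not close to Hilbert space in the sense of type and cotype.

\begin{thmC}
Let $Z$ be a Banach space which, for some $0<\vp<1$, fails to have type $2-\vp$ or fails to have cotype $2+\vp$. Then there are subspaces $Y\subseteq X\subseteq Z$ such that $X$ has a basis, $Y$ and $X/Y$ have FDDs, and $(X,Y)$ fails the CAP.
\end{thmC}

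Together with \cite{FJP}, Theorem~A shows that among the spaces $c_0$ and $\ell_p$, $1\le p<\infty$, the question has a positive answer exactly for $c_0$, $\ell_1$ and $\ell_2$. The operator in b) induces the zero operator on $Y$ and on $X/Y$. So, by Theorem~B, the nuclear trace is not additive on short exact sequences, even when the three spaces are uniformly convex and have bases. We do not know whether $Y$ can be taken isomorphic to $\ell_p$.

Section~\ref{S:2} describes subspaces built from a chain of finite dimensional links. We give one condition on the chain which yields b) and c), and another which yields a). The first rests on a telescoping series of traces, an idea of P.~Enflo \cite{E} which was developed by A.~M.~Davie \cite{D} and Szankowski \cite{S1}. The second says that infinitely many links can be removed without changing the isomorphism type of $Y$ or of $X/Y$. The matrices which allow both conditions to hold at once are produced in Section~\ref{S:3} (Proposition~\ref{P:pair}). They come from the tensor product of an operator which cannot be extended with one which cannot be lifted. Section~\ref{S:4} contains the proof of Theorem~A, and Section~\ref{S:5} those of Theorems~B and~C.

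Our terminology is that of \cite{LT}. The scalar field $\K$ is real or complex, subspaces are closed, and $p'=p/(p-1)$. Some terms of an FDD may be $\{0\}$. We say that $X$ contains uniformly complemented copies of $\ell_p^n$ if the identities of these spaces factor through $X$ by uniformly bounded operators. The nuclear norm is denoted by $\nu$. On a space with the AP, the trace of a nuclear operator is well defined and $|\tr T|\le\nu(T)$. Moreover, for nuclear $T$, the functional $S\mapsto\tr(ST)$ is continuous for uniform convergence on compact sets (see \cite{G} or \cite[Section 1.e]{LT}).

\section{Framework of the construction}\label{S:2}

In this section $X$ is any Banach space with an FDD $(X_n)$.

\begin{defn}\label{D:chain}
A \emph{chain} in $X$ consists of integers $n_0<n_1<\cdots$, algebraic splittings
$$X_{n_k}=V_{k-1}\oplus U_k\quad(k\ge0),\qquad\text{with } V_{-1}=\{0\},$$
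and linear maps $f_k:U_k\to V_k$ and $g_k:V_k\to U_k$, for $k\ge0$. The \emph{subspace associated to the chain} is the closed linear span $Y$ of the spaces
$$L_k=\{u+f_ku+v:\ u\in\ran g_k,\ v\in\ker g_k\}\subseteq U_k\oplus V_k,\qquad k\ge0 .$$
\end{defn}

Let $Q_k$ be the coordinate projection onto $X_{n_k}$. Through these projections and the splittings, every $x\in X$ has a $U_k$-component and a $V_k$-component. The components depend continuously on $x$, though in general not uniformly in $k$. We define finite rank operators on $X$ by
$$F_kx=f_k(\text{$U_k$-component of $x$}),\qquad G_kx=g_k(\text{$V_k$-component of $x$}).$$
Both vanish on $U_l\oplus V_l$ for $l\ne k$, and on every $X_n$ with $n\notin\{n_k,n_{k+1}\}$. Also $F_k$ vanishes on $V_k$, and $G_k$ vanishes on $U_k$. In particular,
\begin{equation}\label{E:link}
F_k^2=0,\qquad L_k=(I+F_k)(\ran g_k+\ker g_k),\qquad G_k(\ran g_k+\ker g_k)=\{0\}.
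\end{equation}
We put $D_0=G_0F_0$, and $D_k=G_kF_k-F_{k-1}G_{k-1}$ for $k\ge1$.

\begin{prop}\label{P:trace}
Assume that $\tr(f_kg_k)=1$ for all $k$, that $\sup_k\nu(F_kG_k)<\infty$, and that
\begin{equation}\label{E:sum}
\sum_{k=0}^\infty\big(\nu(D_k)+\nu(G_k)+\nu(F_kG_kF_k)\big)<\infty .
\end{equation}
Then the associated subspace $Y$ satisfies \textup{b)} and \textup{c)} of Theorem~A.
\end{prop}

\begin{proof}
Let
$$T_k=(I+F_k)G_k(F_k-I)=G_kF_k-F_kG_k-G_k+F_kG_kF_k .$$
The range of $T_k$ lies in $L_k$, and $T_k$ vanishes on $L_l$ for $l\ne k$. Since $(F_k-I)(I+F_k)=-I$, it also vanishes on $L_k$, by \eqref{E:link}. Thus
\begin{equation}\label{E:Tk}
T_k(X)\subseteq Y\subseteq\ker T_k .
\end{equation}
By \eqref{E:sum} we can define a nuclear operator
\begin{equation}\label{E:T}
T=\sum_{k=0}^\infty(D_k-G_k+F_kG_kF_k)=\lim_{m\to\infty}\Big(\sum_{k=0}^mT_k+F_mG_m\Big),
\end{equation}
with convergence in the nuclear norm. If $x$ is finitely supported with respect to $(X_n)$, then $Tx=\sum_kT_kx$, a finite sum. Such vectors are dense in $X$, and those lying in $Y$ are dense in $Y$. So \eqref{E:Tk} gives $T(X)\subseteq Y\subseteq\ker T$.

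Let $S$ be an operator on $X$ with $S(Y)\subseteq Y$. By \eqref{E:Tk}, the finite rank operator $ST_k$ has square zero, and hence trace zero. Therefore
$$\tr(ST)=\lim_{m\to\infty}\tr(SF_mG_m).$$
For $S=I$ this gives $\tr T=1$, and b) is proved. Suppose now that $S$ is compact. Since $Q_m\to0$ pointwise, $\|Q_mS\|\to0$. As $G_m=G_mQ_{m+1}$, we obtain
$$|\tr(SF_mG_m)|=|\tr(Q_{m+1}SF_mG_m)|\le\|Q_{m+1}S\|\,\nu(F_mG_m)\longrightarrow0 .$$
So the functional $S\mapsto\tr(ST)$ vanishes on the compact operators which leave $Y$ invariant, and equals $1$ at the identity. This proves c).
\end{proof}

For $k\ge0$, let $\vp_k$ be the least constant such that
\begin{align}
\|F_kx\|&\le\vp_k\|x\|\quad\text{whenever the $U_k$-component of $x$ lies in $\ran g_k$,}\label{E:e1}\\
\operatorname{dist}(F_kx,\ker g_k)&\le\vp_k\|x\|\quad\text{for all $x\in X$.}\label{E:e2}
\end{align}

\begin{prop}\label{P:FDD}
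Assume that $\liminf_k\vp_k=0$. Then there are a blocking $(\tilde X_j)$ of $(X_n)$ and subspaces $\tilde Y_j\subseteq\tilde X_j$, with closed linear span $\tilde Y$, such that $Y$ is isomorphic to $\tilde Y$ and $X/Y$ is isomorphic to $X/\tilde Y$. In particular, $Y$ and $X/Y$ have FDDs.
\end{prop}

\begin{proof}
Choose an infinite $M\subseteq\N$ with $\sum_{k\in M}\vp_k\le1/4$. Let $\tilde Y$ be the closed linear span of the spaces
\begin{equation}\label{E:gen}
L_k\quad(k\notin M),\qquad \ran g_k\quad(k\in M),\qquad\ker g_k\quad(k\in M).
\end{equation}
We block $(X_n)$ by cutting immediately after $X_{n_k}$, for each $k\in M$. Each space in \eqref{E:gen} lies in a single block $\tilde X_j$, so $\tilde Y$ has the stated form. The projections of the blocking leave $\tilde Y$ invariant, and therefore induce FDDs of $\tilde Y$ and of $X/\tilde Y$.

For every $k$, the $U_k$-component of each element of $\tilde Y$ lies in $\ran g_k$. By \eqref{E:e1},
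$$A=\sum_{k\in M}F_k|_{\tilde Y}:\tilde Y\to X$$
has norm at most $1/4$. Hence $y\mapsto y+Ay$ is an isomorphic embedding of $\tilde Y$ into $X$. It is the identity on $L_k$ for $k\notin M$, and it maps $\ran g_k+\ker g_k$ onto $L_k$ for $k\in M$. So its range is $Y$.

Let $\pi:X\to X/\tilde Y$ be the quotient map. By \eqref{E:e2},
$$A'=\sum_{k\in M}\pi F_k:X\to X/\tilde Y$$
has norm at most $1/4$, and so $\pi-A'$ is onto. It remains to see that its kernel is $Y$. For $k\notin M$, both $\pi$ and $A'$ vanish on $L_k$. For $k\in M$ and $y\in\ran g_k+\ker g_k$,
$$(\pi-A')(I+F_k)y=\pi(I-F_k)(I+F_k)y=\pi y=0 .$$
Thus $Y\subseteq\ker(\pi-A')$. Let $x$ be a unit vector in this kernel. Then $\|\pi x\|=\|A'x\|\le1/4$, so there is a $y\in\tilde Y$ with $\|x-y\|\le1/3$. Consequently
$$\operatorname{dist}(x,Y)\le\|x-y\|+\|Ay\|\le\frac13+\frac14\cdot\frac43=\frac23 .$$
By Riesz's lemma, $Y$ is not a proper subspace of $\ker(\pi-A')$.
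\end{proof}

\section{Tensor products and other preliminaries}\label{S:3}

From now on $1<p<\infty$ and $p\ne2$. We put $q=\max(p,p')$, so that $q>2$. We identify $\ell_p^m\otimes\ell_p^n$ with $\ell_p^{mn}$. If $a$ is an operator on $\ell_p^m$, then $a^*$ is its transpose, acting on $\ell_{p'}^m$.

Let $a$ and $b$ be operators on $\ell_p^m$ and $\ell_p^n$, and let $A\subseteq\ell_p^m$ and $B\subseteq\ell_p^n$ be subspaces. Then
\begin{equation}\label{E:tensor}
\|(a\otimes b)|_{A\otimes B}\|\le\|a|_A\|\,\|b|_B\|\qquad\text{and}\qquad\nu(a\otimes b)\le\nu(a)\nu(b).
\end{equation}
Indeed, an element of $A\otimes B$ is a matrix with columns in $A$ and rows in $B$. Applying $a$ to all columns multiplies the norm by at most $\|a|_A\|$ and keeps the rows in $B$. We then apply $b$ to the rows. The second inequality follows by tensoring nuclear representations, since $\|x\otimes y\|=\|x\|\,\|y\|$ both in $\ell_p^{mn}$ and in $\ell_{p'}^{mn}$.

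For operators $f,g$ on $\ell_p^m$ we define
$$s(f,g)=\max\big(\|f|_{\ran g}\|,\ \|f^*|_{\ran g^*}\|\big).$$
Since $\ran g^*=(\ker g)^\perp$, we have
\begin{equation}\label{E:dist}
\operatorname{dist}(fx,\ker g)\le s(f,g)\|x\|\qquad(x\in\ell_p^m).
\end{equation}
The range of a tensor product is the tensor product of the ranges. So \eqref{E:tensor}, used for $p$ and for $p'$, gives
\begin{equation}\label{E:smult}
s(f\otimes f',g\otimes g')\le s(f,g)\,s(f',g').
\end{equation}
Clearly also $s(f,g)\le\|f\|$.

We shall use the following theorem, due to Rosenthal \cite{R} for $p>2$, and to G.~Bennett, L.~Dor, V.~Goodman, Johnson and C.~Newman \cite{BDGJN} for $p<2$. The complex case follows from the real one by complexification.

\begin{thm}\label{T:unc}
For $1<p<\infty$, $p\ne2$, the space $\ell_p$ has an uncomplemented subspace isomorphic to $\ell_p$.
\end{thm}

\begin{prop}\label{P:pair}
For every $\eta>0$ there are $N\in\N$ and operators $f,g$ on $\ell_p^N$ such that
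$$\|f\|\le1,\qquad\nu(g)\le1,\qquad\tr(fg)=1,\qquad s(f,g)\le\eta .$$
\end{prop}

\begin{proof}
We first claim that there are an $n$, a subspace $B\subseteq\ell_p^n$ and a nonzero operator $w:B\to\ell_p^n$, all of whose extensions to operators on $\ell_p^n$ have norm at least $\|w\|/\eta$.

Suppose not, and let $j:\ell_p\to\ell_p$ be any isomorphic embedding. Given $m$, let $P$ be the coordinate projection onto $\ell_p^n$, with $n\ge m$ so large that $\|Px\|\ge\|x\|/2$ on $j(\ell_p^m)$. The map $Pjx\mapsto x$, $x\in\ell_p^m$, has norm at most $2\|j^{-1}\|$. Extending it to $\ell_p^n$ and composing with $P$, we get an operator $u_m$ on $\ell_p$ with $\|u_m\|\le2\|j^{-1}\|/\eta$ and $u_mjx=x$ for $x\in\ell_p^m$. A cluster point of $(u_m)$ in the weak operator topology is a left inverse of $j$. So the range of $j$ is complemented. This contradicts Theorem~\ref{T:unc} and proves the claim.

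Let $f'$ be an extension of $w$ of least norm, and rescale so that $\|f'\|=1$. Then $\|f'|_B\|\le\eta$, and $f'$ has distance $1$ from the space of operators vanishing on $B$. Under trace duality, the dual of the operator norm is $\nu$, and the annihilator of that space consists of the operators with range in $B$. The Hahn--Banach theorem therefore gives a $g'$ with
$$\nu(g')=1,\qquad\tr(f'g')=1,\qquad\|f'|_{\ran g'}\|\le\eta .$$
We apply the same argument to $p'$ and take transposes. This gives operators $f'',g''$ on some $\ell_p^{n'}$ with
$$\|f''\|=\nu(g'')=\tr(f''g'')=1,\qquad\|(f'')^*|_{\ran (g'')^*}\|\le\eta .$$
Put $f=f'\otimes f''$ and $g=g'\otimes g''$. Then $\tr(fg)=1$, and by \eqref{E:tensor} we have $\|f\|\le1$, $\nu(g)\le1$,
$$\|f|_{\ran g}\|\le\eta\|f''\|=\eta\qquad\text{and}\qquad\|f^*|_{\ran g^*}\|\le\|f'\|\eta=\eta.\qedhere$$
\end{proof}

The decay of the nuclear norms in \eqref{E:sum} will come from the following operators on $\ell_p^2$:
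$$H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\Omega_t=\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}.$$
We have $H^2=I$ and $\|H\|\le\sqrt2$. The nuclear norm of a matrix on $\ell_p^n$ is at most the sum of the $\ell_p$ norms of its columns, and also at most the sum of the $\ell_{p'}$ norms of its rows. Hence
\begin{equation}\label{E:rot}
\nu(\tfrac12H)\le\beta:=2^{1/q-1/2},\qquad\nu(\tfrac12\Omega_t)\le\big(|\cos t|^q+|\sin t|^q\big)^{1/q}.
\end{equation}
Here $2^{-1/2}<\beta<1$, and the last expression is less than $1$ for $0<|t|<\pi/2$.

We close this section with two standard facts.

\begin{lem}\label{L:diag}
A square matrix $\Delta$ of trace zero is similar to a matrix with zero diagonal.
\end{lem}

\begin{proof}
If $\Delta\ne0$, it is not a scalar matrix, so some $x$ and $\Delta x$ are linearly independent. In a basis starting with these two vectors, the first diagonal entry is $0$. Now use induction on the complementary principal submatrix.
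\end{proof}

\begin{lem}\label{L:blocks}
Let $X$ be as in Theorem~A and let $(m_k)_{k\ge0}\subseteq\N$. Then $X$ has an FDD $(X_n)$ with a subsequence $(X_{n_k})$ such that $\sup_kd(X_{n_k},\ell_p^{m_k})<\infty$.
\end{lem}

\begin{proof}
Let $P$ be a partial sum projection of a given FDD, and let $m\in\N$. There is a $\Lambda$, depending only on $X$, such that for every $t$ we can find $u:\ell_p^{mt}\to X$ and $v:X\to\ell_p^{mt}$ with $vu=I$ and $\|u\|,\|v\|\le\Lambda$. Let $\Pi_1,\dots,\Pi_t$ be disjoint coordinate projections of rank $m$. H\"older's inequality gives
$$\sum_{j=1}^t\|\Pi_jvPu\Pi_j\|\le\nu(vPu)\le\Lambda^2\nu(P).$$
So, if $t$ is large, $\|\Pi_jvPu\Pi_j\|<1/4$ for some $j$. Choose a later partial sum projection $P'$ with $\|v(I-P')u\|<1/4$. Then $\Pi_jv(P'-P)u\Pi_j$ is within $1/2$ of the identity on $\ran\Pi_j$. Hence $(P'-P)X$ is the direct sum of a copy of $\ell_p^m$ and another space, with constants independent of $m$ and $P$. We apply this successively to $m_0,m_1,\dots$, starting with $P=0$.
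\end{proof}

\section{The proof of Theorem A}\label{S:4}

We fix $N$, $f$ and $g$ as in Proposition~\ref{P:pair}, with $\eta=1/16$. Let
$$W=\ell_p^N\otimes\ell_p^2,\qquad E_{-1}=\{0\},\qquad E_0=\K,\qquad E_k=W^{\otimes k}\quad(k\ge1),$$
and let $\rho=gf\otimes\frac12I$. This is an operator on $W$ of trace one. We shall first define the maps $f_k$ and $g_k$ as operators on $E_k$, and then place two copies $U_k$ and $V_k$ of $E_k$ in $X$.

For $i\ge1$, let $r(i)$ be the least element of $\{1,2,4,8,\dots\}$ which is not smaller than $i$. For $1\le i\le k$ we define operators on $W$ by
$$(f_{k,i},\,g_{k,i})=\begin{cases}
(I\otimes H,\ \ gf\otimes\frac12H)&\text{if $k<r(i)$,}\\[2pt]
(f\otimes H,\ \ g\otimes\frac12H)&\text{if $k=r(i)$,}\\[2pt]
(I\otimes H,\ \ fg\otimes\frac12H)&\text{if $k>r(i)$.}
\end{cases}$$
We then put $f_0=g_0=1$ and
$$f_k=\bigotimes_{i=1}^kf_{k,i},\qquad g_k=\bigotimes_{i=1}^kg_{k,i},\qquad R_k=f_kg_k .$$

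\begin{lem}\label{L:links}
These operators have the following properties.
\begin{enumerate}
\item[a)] $R_k$ is a tensor product of $k$ operators of the form $\sigma\otimes\frac12I$, with $\sigma\in\{fg,gf\}$. In particular, $\tr R_k=1$.
\item[b)] $g_kf_k=R_{k-1}\otimes\rho$ for $k\ge1$.
\item[c)] $\nu(g_k)\le\beta^k$ and $\nu(f_kg_kf_k)\le\beta^k$.
\item[d)] $s(f_k,g_k)\le2^{-3k/2}$ for $k\in\{2,4,8,\dots\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H^2=I$,
$$f_{k,i}g_{k,i}=\begin{cases}gf\otimes\frac12I&\text{if $k<r(i)$,}\\[2pt] fg\otimes\frac12I&\text{if $k\ge r(i)$,}\end{cases}
\qquad
g_{k,i}f_{k,i}=\begin{cases}gf\otimes\frac12I&\text{if $k\le r(i)$,}\\[2pt] fg\otimes\frac12I&\text{if $k>r(i)$.}\end{cases}$$
This gives a). It also shows that $g_{k,i}f_{k,i}=f_{k-1,i}g_{k-1,i}$ for $i<k$, and that $g_{k,k}f_{k,k}=\rho$. This is b).

Each of $g$, $gf$, $fg$ and $fgf$ has nuclear norm at most $1$. So c) follows from \eqref{E:tensor} and \eqref{E:rot}.

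Finally, let $k\ge2$ be a power of $2$. For $k/2<i\le k$ we have $r(i)=k$, and thus $s(f_{k,i},g_{k,i})\le\sqrt2/16$. For the other $i$ we have $s(f_{k,i},g_{k,i})\le\|H\|\le\sqrt2$. Now d) follows from \eqref{E:smult}.
\end{proof}

Next we choose the position of the two summands in $E_{k-1}\oplus E_k$. Let $d=2N+1$. For $k\ge1$ we identify
$$E_{k-1}\oplus_pE_k=E_{k-1}\otimes(\K\oplus_pW)=E_{k-1}\otimes\ell_p^d .$$
By Lemma~\ref{L:links}\,b),
\begin{equation}\label{E:Delta}
(-f_{k-1}g_{k-1})\oplus g_kf_k=R_{k-1}\otimes\Delta,\qquad\text{where }\Delta=(-1)\oplus\rho .
\end{equation}
The $d\times d$ matrix $\Delta$ has trace zero. By Lemma~\ref{L:diag} there is an invertible matrix $B$ such that $B^{-1}\Delta B$ has zero diagonal. We fix $\theta>0$ so small that $d\theta<\pi/2$ and
$$\kappa:=\max_{|t|\le d\theta}\|\Omega_t\|\quad\text{satisfies}\quad\kappa^2\beta<1 .$$
Then $1\le\kappa^2<\sqrt2$. By \eqref{E:rot},
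$$\gamma:=\max\big\{\nu(\tfrac12\Omega_{j\theta}):\ j\in\mathbb Z,\ 0<|j|<d\big\}<1 .$$
Let $e_{ab}$, $1\le a,b\le d$, be the matrix units. For $k\ge1$ we define operators on $E_{k-1}$ and on $E_{k-1}\otimes\ell_p^d$ by
$$O_{k,a}=(I\otimes\Omega_{a\theta})^{\otimes(k-1)}\qquad\text{and}\qquad
\Theta_k=\sum_{a=1}^dO_{k,a}\otimes e_{aa}B^{-1}.$$
We let $\Theta_0$ be the identity of $E_0$. By \eqref{E:tensor},
\begin{equation}\label{E:Theta}
\|\Theta_k\|\le\kappa^{k}\|B^{-1}\|\qquad\text{and}\qquad\|\Theta_k^{-1}\|\le\kappa^{k}\|B\|\qquad(k\ge1).
\end{equation}

\begin{lem}\label{L:nodes}
Let $A$ be a $d\times d$ matrix and write $B^{-1}AB=(\alpha_{ab})$. Then, for $k\ge1$,
$$\nu\big(\Theta_k(R_{k-1}\otimes A)\Theta_k^{-1}\big)\le\sum_a|\alpha_{aa}|+\gamma^{k-1}\sum_{a\ne b}|\alpha_{ab}| .$$
\end{lem}

\begin{proof}
The operator in question is $\sum_{a,b}\alpha_{ab}\,O_{k,a}R_{k-1}O_{k,b}^{-1}\otimes e_{ab}$. By Lemma~\ref{L:links}\,a), $O_{k,a}R_{k-1}O_{k,b}^{-1}$ is a tensor product of $k-1$ operators $\sigma\otimes\frac12\Omega_{(a-b)\theta}$, with $\nu(\sigma)\le1$. Its nuclear norm is therefore at most $1$ if $a=b$, and at most $\gamma^{k-1}$ if $a\ne b$.
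\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{L:blocks}, there are an FDD $(X_n)$ of $X$, integers $n_0<n_1<\cdots$, and isomorphisms
$$J_k:E_{k-1}\oplus_pE_k\to X_{n_k},\qquad\text{with}\quad\sup_k\big(\|J_k\|+\|J_k^{-1}Q_k\|\big)<\infty .$$
We put
$$V_{k-1}=J_k\Theta_k(E_{k-1}\oplus\{0\})\qquad\text{and}\qquad U_k=J_k\Theta_k(\{0\}\oplus E_k).$$
These formulas identify both $U_k$ and $V_k$ with $E_k$. So we may regard $f_k$ as a map from $U_k$ to $V_k$, and $g_k$ as a map from $V_k$ to $U_k$. We have obtained a chain in $X$. Let $Y$ be the associated subspace.

By \eqref{E:Theta}, there is a constant $C$ such that, for every $k$, the following four maps have norm at most $C\kappa^k$: the embeddings of $E_k$ onto $U_k$ and onto $V_k$, and the maps from $X$ to $E_k$ which give the $U_k$-component and the $V_k$-component. Hence Lemma~\ref{L:links}\,c) yields
$$\nu(G_k)+\nu(F_kG_kF_k)\le2C^2(\kappa^2\beta)^k ,$$
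which is summable. For $k\ge1$ we have, by \eqref{E:Delta},
\begin{align*}
D_k&=J_k\Theta_k(R_{k-1}\otimes\Delta)\Theta_k^{-1}J_k^{-1}Q_k,\\
F_{k-1}G_{k-1}&=J_k\Theta_k(R_{k-1}\otimes e_{11})\Theta_k^{-1}J_k^{-1}Q_k .
\end{align*}
Since $B^{-1}\Delta B$ has zero diagonal, Lemma~\ref{L:nodes} shows that $\nu(D_k)=O(\gamma^k)$. It also shows that $\sup_k\nu(F_kG_k)<\infty$. As $\tr(f_kg_k)=1$, Proposition~\ref{P:trace} applies and gives b) and c).

Finally, let $k\ge2$ be a power of $2$. By the definition of $s$, by \eqref{E:dist} and by Lemma~\ref{L:links}\,d),
$$\vp_k\le C^2\kappa^{2k}s(f_k,g_k)\le C^2\,2^{k/2}\,2^{-3k/2}=C^2\,2^{-k}.$$
Thus $\liminf_k\vp_k=0$, and Proposition~\ref{P:FDD} gives a).
\end{proof}

\begin{rem}\label{R:lp}
For $X=\ell_p$ we can take the $X_n$ to be the spans of consecutive blocks of unit vectors. Then each $\tilde X_j$ in Proposition~\ref{P:FDD} is isometric to some $\ell_p^n$. The spaces $Y$ and $\ell_p/Y$ are isomorphic to $(\sum_j\tilde Y_j)_{\ell_p}$ and $(\sum_j\tilde X_j/\tilde Y_j)_{\ell_p}$, respectively.
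\end{rem}

\section{The proof of Theorems B and C}\label{S:5}

Pe\l czy\'nski \cite{P} showed that every finite dimensional space is well complemented in a finite dimensional space with a good basis, by repeating a rank one decomposition of the identity many times. We need a version of his argument which stays within the subspaces of $\ell_p$.

\begin{lem}\label{L:basis}
There is a constant $K_p$ with the following properties.
\begin{enumerate}
\item[a)] For every subspace $E$ of $\ell_p^n$ there is a subspace $E'$ of some $\ell_p^{n'}$ such that $E\oplus_pE'$ has a basis with constant at most $K_p$.
\item[b)] For every quotient $E$ of $\ell_p^n$ there is a quotient $E'$ of some $\ell_p^{n'}$ such that $E\oplus_pE'$ has a basis with constant at most $K_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Part b) follows by duality from part a) for $p'$. To prove a), fix $1<\lambda<2^{1/p'}$ and put $\mu=\lambda2^{-1/p'}<1$. Write $I_E=P_1+\dots+P_{2^r}$, where each $P_j$ has rank at most one, and extend $(P_j)$ periodically to all $j\in\N$. Let $m>r$ be large, as specified below.

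For $0\le l\le m$, let $\cD_l$ be the partition of $\{1,\dots,2^m\}$ into $2^l$ intervals of equal length. For $x=(x_j)\in E^{2^m}$ we put
$$a_l(x)=\lambda^l\Big(\sum_{J\in\cD_l}\Big\|\sum_{j\in J}x_j\Big\|^p\Big)^{1/p}
\qquad\text{and}\qquad\|x\|=\Big(\sum_{l=0}^ma_l(x)^p\Big)^{1/p}.$$
With this norm, $E^{2^m}$ is isometric to a subspace of some $\ell_p^{n'}$.

Let $x^t$ be the restriction of $x$ to $[1,t]$. For each $l$, at most one $J\in\cD_l$ meets both $[1,t]$ and its complement. For that $J$, the set $J\cap[1,t]$ is a disjoint union of intervals, at most one from each $\cD_i$ with $i>l$. Hence
$$a_l(x^t)\le\sum_{i=l}^m\lambda^{l-i}a_i(x),\qquad\text{and so}\qquad\|x^t\|\le\frac\lambda{\lambda-1}\|x\| .$$
It follows that
$$F=\{x\in E^{2^m}:\ x_j\in\ran P_j\text{ for all }j\}$$
has a basis with constant at most $\lambda/(\lambda-1)$.

Define $u:E\to F$ by $ue=(2^{r-m}P_je)_{j\le2^m}$, and $v:F\to E$ by $vx=\sum_jx_j$. Then $vu=I_E$ and $\|v\|\le1$. If $l\le m-r$, the coordinates of $ue$ add up to $2^{-l}e$ on each $J\in\cD_l$, and so $a_l(ue)=\mu^l\|e\|$. If $l>m-r$, the triangle inequality gives
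$$a_l(ue)\le2^r\mu^l\|e\|\max_j\|P_j\| .$$
Thus $\|u\|\le1+(1-\mu)^{-1}$ when $m$ is large enough. Therefore $F$ is isomorphic to $E\oplus_p\ker v$, with a constant depending only on $p$. We take $E'=\ker v$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $Y\subseteq\ell_p$ and $T$ be given by Theorem~A, chosen as in Remark~\ref{R:lp}. By a \emph{finite pair} we mean a space $\ell_p^n$ together with a subspace $E$. We call $E$ and $\ell_p^n/E$ its two \emph{sides}. By Lemma~\ref{L:basis}, each side of a finite pair can be matched with the side of the same kind of a new finite pair, in such a way that their $\ell_p$-sum has a basis with constant at most $K_p$.

We start with the family $\cP_0$ of the pairs $(\tilde X_j,\tilde Y_j)$. Given $\cP_i$, we match each side of a member of $\cP_i$ which is still unmatched, using a new finite pair each time. Let $\cP_{i+1}$ be the family of these new pairs. In the countable family $\bigcup_{i\ge0}\cP_i$, every side is then matched with exactly one other side of the same kind.

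Let $(X',Y')$ be the $\ell_p$-sum of the pairs in $\bigcup_{i\ge1}\cP_i$. The space $\ell_p\oplus_pX'$ is isometric to $\ell_p$. Its subspace $Y\oplus Y'$ is isomorphic to the $\ell_p$-sum of all the subspace sides. The corresponding quotient is isomorphic to the $\ell_p$-sum of all the quotient sides. Grouping the matched sides, we see that both spaces have bases.

The operator $T\oplus0$ shows that b) of Theorem~A holds for $Y\oplus Y'$. If a compact operator on $\ell_p\oplus_pX'$ leaves $Y\oplus Y'$ invariant, then its compression to the first summand is compact and leaves $Y$ invariant. So c) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem C]
By the Maurey--Pisier theorem \cite{MP}, $\ell_r$ is finitely representable in an infinite dimensional Banach space when $r$ is the supremum of its types, and also when $r$ is the infimum of its cotypes. These two numbers do not change on passing to a subspace of finite codimension. Hence there is an $r\in[1,\infty]$, $r\ne2$, such that $\ell_r$ is finitely representable in every finite codimensional subspace of $Z$. Since $\ell_{3/2}$ is finitely representable in $\ell_1$ and in $\ell_\infty$, we may assume that $1<r<\infty$.

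Mazur's construction of basic sequences (see \cite[Section 1.a]{LT}) now produces subspaces $X_n\subseteq Z$, with $d(X_n,\ell_r^n)\le2$, which form an FDD of their closed span $X$. The space $X$ has a basis, and Theorem~A applies to it with $p=r$.
\end{proof}

\end{document}
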